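\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Asymptotic weights of the Critical States in the Oslo Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the stationary probability of every recurrent state of the $1d$ Oslo model of size $L$, up to a factor $e^{o(L^3)}$. A state with rescaled height profile $f$ has probability $\exp[-I(f)L^3+o(L^3)]$, with $I(f)=\frac12\int\mathrm{dist}(f,K_r)^2\,\phi''(dr)$. Here $K_r$ is the set of profiles with slope at least $r$, and the convex function $\phi(r)$ is the cost per toppling of sustaining an avalanche at slope $r$. We deduce that a macroscopic deficit in the height of the pile has probability $e^{-JL^3+o(L^3)}$ with $J>0$, the size dependence predicted by Pradhan and Dhar. We also refine the Chua--Christensen enumeration of the attractor by counting its states according to their weight.
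\end{abstract}

\maketitle

A pile that is fed one grain at a time keeps changing its shape. Grains steepen it, avalanches flatten it, and after a transient it wanders through a fixed set of metastable states, the attractor. This is the standard picture of self-organized criticality \cite{BTW}, and it has been observed in piles of rice \cite{Nature}. In equilibrium, the Boltzmann factor tells us how often each state occurs. A driven pile comes with no such rule, so a list of its states is only the first step towards its statistical mechanics.

The Oslo model \cite{Oslo} describes these experiments and is equivalent to an interface pulled through a random medium \cite{Interface}. Chua and Christensen \cite{CC} found constraints on its attractor and counted the states that obey them. The number grows as $\lambda_+^L$, with $\lambda_+=(3+\sqrt5)/2$. They noted that the states are not equally likely, and suggested calculating the distribution of the height $h_1$ of the pile. Corral \cite{Corral} proved that their constraints are sufficient. Dhar \cite{Dhar} extended the count to general toppling matrices, showed that a single avalanche generates the steady state, and posed the calculation of the weights for general $L$ as an open problem. The weights have been computed for small $L$ \cite{Corral,PD2} and expressed as sums over toppling histories \cite{LR}. For large $L$, Pradhan and Dhar \cite{PD1,PD2} argued heuristically and numerically that the flattest state has probability $\exp(-\kappa L^3)$, and that a height deficit $\alpha L$ has probability $\exp(-\mathrm{const}\,\alpha^4L^3)$.

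We prove the $L^3$ law and find its coefficient for every state in terms of one function of one variable. Let the critical slopes be $1$ with probability $p\in(0,1)$ and $2$ with probability $q=1-p$. Put $\beta=\ln(1/p)$, and let $\pi_L$ be the stationary distribution. A {\em profile} is a Lipschitz function $f$ on $[0,1]$ with $f(1)=0$ and $1\le -f'\le2$. A sequence of states has profile $f$ if $\max_i|h_i/L-f(i/L)|\to0$. Let $K_r$ be the set of $\tilde f\in L^2[0,1]$ for which $\tilde f(x)-r(1-x)$ is non-negative and non-increasing, and put
\[
D_r(f)=\frac12\min_{\tilde f\in K_r}\int_0^1(f-\tilde f)^2dx .
\]

{\bf Theorem 1.} {\em There is a continuous convex function $\phi$ on $[1,\infty)$, defined in Eq.~(\ref{phi}), with $\phi(1)=\beta$ and $\phi(r)=0$ for $r\ge2$, such that every sequence of recurrent states $\mathbf z$ with profile $f$ satisfies}
\begin{equation}
\lim_{L\to\infty}-\frac{\ln\pi_L(\mathbf z)}{L^3}=I(f):=\int_{(1,2]}D_r(f)\,\phi''(dr).
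\label{main}
\end{equation}
{\em For a pile of uniform slope $\rho$ this equals $\frac13\int_\rho^2\phi(r)dr$. In particular, the constant $\kappa$ of the flattest state exists, and}
\begin{equation}
\frac{\beta-q}{6}\le\kappa=\frac13\int_1^2\phi(r)\,dr\le\frac{\beta}{6}.
\label{kappa}
\end{equation}

{\bf Theorem 2.} {\em Let $r_c$ be the smallest zero of $\phi$. Then $h_1/L\to r_c$ in probability under $\pi_L$, and for every $1\le\rho<r_c$,}
\[
\lim_{L\to\infty}-L^{-3}\ln\pi_L(h_1\le\rho L)=\min\{I(f):f(0)\le\rho\}>0 .
\]

{\bf Theorem 3.} {\em For $w>0$, the number $N(L,w)$ of states with $\pi_L(\mathbf z)\ge e^{-wL^3}$ satisfies}
\[
\lim_{L\to\infty}\frac{\ln N(L,w)}{L}=\max\Big\{\int_0^1\sigma(-f')\,dx:\ I(f)\le w\Big\},
\]
{\em where $\sigma(\rho)=\inf_{y>0}[\ln\lambda(y)-(\rho-1)\ln y]$ and $\lambda(y)=\frac12(2+y+\sqrt{4+y^2})$.}

For large $w$, Theorem 3 returns the growth rate $\lambda(1)=\lambda_+$ of Ref.~\cite{CC}. We do not obtain $\phi$ in closed form, and we do not prove the exponent $4$ in the prediction above.

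To prove Theorem 1, we first construct an avalanche that produces a given state at cost $I(f)L^3$. We then show that every avalanche is locally simple, so that its cost is an integral of $\phi$, and that this integral is at least $I(f)$. The reduction to locally simple pieces is in the spirit of work on first-passage percolation \cite{FPP}.

\medskip
{\em The model.} The pile has heights $h_1,\ldots,h_L$ and slopes $z_i=h_i-h_{i+1}$, with $h_{L+1}=0$. It evolves as follows.
\begin{enumerate}
\item A grain is added at $i=1$.
\item A site whose slope exceeds its critical slope topples. It passes one grain to the right, or out of the system if $i=L$, and draws a new critical slope.
\item When no site can topple, the next grain is added.
\end{enumerate}
We use two results of Dhar \cite{Dhar}. The outcome of an avalanche does not depend on the order of the topplings, and adding one grain to the state $(2,\ldots,2)$ produces a state with law $\pi_L$. This grain first makes every site topple once, which restores $(2,\ldots,2)$ with fresh critical slopes.

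Describe the pile by the interface $v(i)=-(h_1+\cdots+h_i)$, with $v(0)=0$ and $v(L+1)=v(L)$. Then
\[
z_i=\Delta v(i):=v(i-1)-2v(i)+v(i+1),
\]
and a toppling at $i$ raises $v(i)$ by one. Let $t(i,n)$ be the critical slope of site $i$ when $v(i)=n$. These variables are independent and identically distributed. A toppling at $i$ is {\em legal} if $\Delta v(i)>t(i,v(i))$, and otherwise $v$ is {\em stable} at $i$. Thus $\pi_L$ is the law of the stable interface reached by legal topplings from the interface $u^0$ with all slopes $2$.

A state in $\{0,1,2\}^L$ is recurrent if and only if every $0$ is followed, after some number of $1$'s, by a $2$ \cite{CC,Corral}. An equivalent form of this constraint is the following.
\begin{description}
\item[(C)] For all $j\le k$, the sum $\sum_{i=j}^k(z_i-1)$ is at least $-1$, and it is at least $0$ if $k=L$.
\end{description}
Legal topplings preserve (C), also for unstable interfaces. Indeed, for $j<k$ the sum decreases only when an end site of $[j,k]$ topples, and then by one. That site contributed at least $1$, so the new sum is at least the old sum over the other sites. The case $j=k$ is immediate.

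\medskip
{\em The cost of an avalanche.} Write $a\vee c$ for the pointwise maximum of two integer functions, and define
\[
d(a,c)=-\ln\Pr(\text{some legal sequence leads from $a$ to $a\vee c$}).
\]
We use this in the pile, with $c(0)\le a(0)$. We also use it on the infinite line, with $c\le a$ outside a finite set; there (C) means only the bound $-1$. The event depends only on the $t(i,n)$ with $a(i)\le n<c(i)$. It has three basic properties.
\begin{description}
\item[(P1)] If $a'\ge a$, the event for $(a,c)$ implies the event for $(a',c)$. To see this, replace each interface $v$ of the sequence by $v\vee a'$. The topplings that remain occur at the same level and at no smaller slope. This is a form of the no-passing rule \cite{Middleton}.
\item[(P2)] $d(a,b\vee c)\le d(a,b)+d(a\vee b,c)$, since the two stages use different critical slopes.
\item[(P3)] If the slopes of $c$ obey (C), the event occurs whenever all the critical slopes on which it depends equal $1$. Hence $d(a,c)\le\beta\sum_i(c-a)_+(i)$. We call this {\em forcing}.
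\end{description}
To prove (P3), suppose that $c-v$ has a positive maximum, and let $[j,k]$ be a maximal interval on which it is attained. Then $\sum_j^k\Delta(v-c)$ is at least $2$, or at least $1$ if $k=L$. By (C), some site in $[j,k]$ has $\Delta v\ge2$, and it can topple.

For a sequence of slopes $\zeta$ on the line, an integer $H\ge1$ and a finite set $J$, let
\[
G(\zeta,H,J)=d(c-H1_J,\,c),\qquad\text{where }\Delta c=\zeta .
\]
This is the cost of toppling every site of $J$ exactly $H$ times. Each column of critical slopes may be re-indexed separately, so $G$ depends only on the values of $\zeta$ in $J$ and is non-increasing in them. By (P1) and independence, $G$ is superadditive over disjoint sets $J$. It is additive over sets that are not adjacent. Also $G(\zeta,kH,J)\le kG(\zeta,H,J)$ by (P2), because the intermediate interfaces $c-jH1_J$ have slopes at least $\zeta$ in $J$.

A {\em pattern} is a periodic sequence $\zeta$ of $1$'s and $2$'s with mean $\bar\zeta>1$. By superadditivity, $\psi(\zeta,H)=\lim G(\zeta,H,[1,\ell])/\ell$ exists along multiples of the period. For $r>1$ we define
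\begin{equation}
\phi(r)=\inf\Big\{\frac{\psi(\zeta,H)}{H}:\ H\ge1,\ \zeta\text{ a pattern with }\bar\zeta\le r\Big\}.
\label{phi}
\end{equation}
This is non-increasing and at most $\beta$, and we set $\phi(1)=\phi(1+)$. It vanishes for $r\ge2$, because for $\zeta\equiv2$ and $H=1$ the sites can topple from left to right at slope at least $3$.

{\bf Lemma 1.} {\em The function $\phi$ is convex. If a pattern has period $m$ and $\ell$ is a multiple of $m$, then}
\begin{equation}
\ell\,\psi(\zeta,H)-C_mH^{3/2}\le G(\zeta,H,[1,\ell])\le\ell\,\psi(\zeta,H),
\label{finite}
\end{equation}
{\em where $C_m$ depends only on $m$ and $p$.}

{\em Proof.} Suppose only that $\Delta c=\zeta\ge1$, and that any $m$ consecutive slopes include one that is at least $2$. Given a site $j$, let $T$ have $\Delta T=1$ and agree with $c$ at $j$ and $j+1$. Then $c-T$ is convex and non-negative, and it exceeds $H$ beyond a distance $O_m(\sqrt H)$ from $j$. Starting from any $a\ge c-H$, we can therefore force the interface to $a\vee T$ at cost at most $C_mH^{3/2}$. This {\em lifts} site $j$ to $c(j)$.

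Split an interval $J$ into intervals $J_1,\ldots,J_n$ and lift the last site of each. The remaining sets are not adjacent, so
\begin{equation}
G(\zeta,H,J)\le\sum_kG(\zeta,H,J_k)+nC_mH^{3/2}.
\label{cut}
\end{equation}
Taking $|J_k|=\ell$ and $n\to\infty$ gives the first inequality in Eq.~(\ref{finite}). The second is superadditivity.

Now take two pairs $(\zeta^1,H_1)$ and $(\zeta^2,H_2)$, with common period $m$. Replacing both thicknesses by $H=H_1H_2$ does not increase either ratio in Eq.~(\ref{phi}). Let $\zeta$ consist of alternating stretches of $\zeta^1$ and $\zeta^2$ of length $\ell$, a multiple of $m$. By Eq.~(\ref{cut}),
\[
\psi(\zeta,H)\le\tfrac12[\psi(\zeta^1,H)+\psi(\zeta^2,H)]+C_{2m}H^{3/2}/\ell .
\]
Letting $\ell\to\infty$ shows that $\phi$ is midpoint convex. Being monotone, it is convex. $\Box$

{\bf Lemma 2.} {\em For $1\le r\le1+q$,}
\begin{equation}
\phi(r)\ge(r-1)\ln\frac{r-1}{q}+(2-r)\ln\frac{2-r}{p}.
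\label{KL}
\end{equation}

{\em Proof.} Consider a legal sequence from $c-H1_{[1,\ell]}$ to $c$, where $\Delta c$ is a pattern and $\ell$ is a multiple of its period. Put $\tilde v(i)=v(i)-i(i-1)/2$ and $g_i=\tilde v(i)-\tilde v(i-1)$. The slopes in $[1,\ell]$ obey (C) throughout, so $g_j\ge g_i-1$ for $1\le i<j\le\ell+1$. For each integer $k$, let
\[
M_k=\min_{0\le j\le\ell+1}[\tilde v(j)-kj].
\]
If site $i$ topples at slope at least $3$, then $g_{i+1}\ge g_i+2$ beforehand. So $i$ is the unique minimizer for $k=g_i+1$, and the toppling raises $M_k$ by one.

No $M_k$ decreases, and each rises by at most $H$ in total. Every $g_i$ stays within $H$ of its final value, so at most $(\bar\zeta-1)\ell+2H+1$ values of $k$ occur. All $\ell H$ critical slopes between the two interfaces are used, and those equal to $2$ require a slope of at least $3$. Hence the fraction equal to $2$ is at most $\bar\zeta-1+(2H+1)/\ell$. The Chernoff bound for the binomial distribution gives Eq.~(\ref{KL}) as $\ell\to\infty$, since its right side decreases on $[1,1+q]$. $\Box$

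It follows that $\phi(1)=\beta$ and $r_c\ge1+q$. The right side of Eq.~(\ref{KL}) has integral $(\beta-q)/2$ over $[1,1+q]$, while convexity gives $\phi(r)\le\beta(2-r)$ on $[1,2]$. These are the bounds in Eq.~(\ref{kappa}). Convexity also gives
\begin{equation}
\phi(r)=\int_{(1,2]}(r'-r)_+\,\phi''(dr'),\qquad r\ge1 .
\label{mix}
\end{equation}
Since $f+(r-1)(1-x)\in K_r$, we have $D_r(f)\le(r-1)^2/6$. Thus $I$ is finite, convex and continuous on the compact set of profiles. For $f=\rho(1-x)$ we have $D_r=(r-\rho)_+^2/6$, and so $I=\frac13\int_\rho^2\phi$.

\medskip
{\em The optimal avalanche.} Fix a sequence of recurrent states with profile $f$. Their interfaces are $u(i)=L^2U(i/L)+o(L^2)$, where $U(x)=-\int_0^xf$. For $1\le r\le2$, let $U_r$ be the greatest function below $U$ for which $U_r-r(1-x)^2/2$ is convex and non-increasing. This difference is the convex envelope of $U-r(1-x)^2/2$, reflected evenly across $x=1$.

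Consequently $U_r(0)=0$, and on each component of $\{U_r<U\}$ the function $U_r$ is a parabola with $U_r''=r$. If the component contains $1$, then $U_r'(1)=0$. As $r$ decreases, $U_r$ rises from the rescaled initial interface $U_2=(1-x)^2-1$ to $U_1=U$. The area $A_r=\int_0^1(U-U_r)dx$ is Lipschitz in $r$, since $U_{r'}\ge U_r-(r'-r)x(2-x)/2$ for $r'>r$.

{\bf Lemma 3.} {\em We have $D_r(f)=\frac12\int_0^1(U'-U_r')^2dx$ and $I(f)=\int_1^2\phi(r)\,dA_r$.}

{\em Proof.} Put $g=U-U_r\ge0$ and $f_r=-U_r'\in K_r$, so that $f_r-f=g'$. For $\tilde f\in K_{r'}$, in the inner product of $L^2[0,1]$,
\[
\tfrac12\|\tilde f-f\|^2\ge\tfrac12\|g'\|^2+\langle\tilde f-r'(1-x),g'\rangle-\langle f_r-r(1-x),g'\rangle+(r'-r)\langle1-x,g'\rangle .
\]
The first inner product is non-negative, because its first factor is a positive mixture of indicators of intervals $[0,y]$, and $g(y)\ge g(0)=0$. The second vanishes, because its first factor is constant on each component of $\{g>0\}$ and is zero on a component containing $1$. The third equals $A_r$.

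Taking $r'=r$ proves the first claim. In general we obtain $D_{r'}\ge D_r+(r'-r)A_r$, so $D_r=\int_1^rA_{r'}dr'$. Therefore $I=-\int_1^2A_r\phi'(r)dr=\int_1^2\phi\,dA_r$. $\Box$

We now construct an avalanche that follows the curves $U_r$. Fix $\epsilon>0$ and $2=r_0>r_1>\cdots>r_n>1$. For stage $j\ge1$, choose a pattern $\zeta$ and a thickness $H$ with $\bar\zeta\le r_j$ and $\psi(\zeta,H)/H\le\phi(r_j)+\epsilon$. There is an integer function $c_j$ with
\[
\Delta c_j\ge\zeta\ \text{ on }[1,L],\qquad c_j\le u,\qquad c_j(i)=L^2U_{r_j}(i/L)+o(L^2).
\]
To build it, take the function with slopes $\zeta$ that vanishes at $L$, which is $\bar\zeta(L-i)^2/2+O(L)$. Add $L^2W(i/L)$ with its increments rounded down, where $W=U_{r_j}-\bar\zeta(1-x)^2/2$ is convex and non-increasing. Then shift by a constant of size $o(L^2)$.

Write $c=c_j$ and $a=u^0\vee c_1\vee\cdots\vee c_{j-1}$. We move from $a$ to $a\vee c$ through the $O(L^2)$ interfaces $a\vee(c-kH)$, with $k$ decreasing to $0$. In each layer we first lift site $L$ as in Lemma 1, at cost $O(1)$. The sites that still have to move lie in
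\[
J_k=\{0<i<L:\ c(i)-kH>a(i)\}.
\]
Let $J_k^+$ be the union of the periods of $\zeta$ that meet $J_k$. By (P1) and Eq.~(\ref{finite}), the rest of the layer costs at most $G(\zeta,H,J_k^+)\le\psi(\zeta,H)|J_k^+|$.

A period $B$ meets at most $1+\max_B(c-a)_+/H$ of the sets $J_k$, and $c-a$ varies by $O(L)$ within $B$. Summing over the layers gives
\[
d(a,c)\le\frac{\psi(\zeta,H)}{H}\sum_i(c-a)_+(i)+O(L^2)
\le[\phi(r_j)+\epsilon]\,(A_{r_{j-1}}-A_{r_j})L^3+o(L^3).
\]
After stage $n$ we force the interface to $u$, at cost $\beta A_{r_n}L^3+o(L^3)$. The avalanche stops there if $t(i,u(i))=2$ for all $i$, an independent event of probability $q^L$. Let $L\to\infty$, and then refine the partition with $r_n\to1$ and $\epsilon\to0$. By Lemma 3,
\begin{equation}
\liminf L^{-3}\ln\pi_L(\mathbf z)\ge-I(f).
\label{lower}
\end{equation}

\medskip
{\em No avalanche is cheaper.} We relax $u^0$ in rounds. In each round, all sites of slope at least $3$ topple once. If there are none, the leftmost unstable site topples. By induction, the slopes after each round lie in $[0,4]$.

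Rescale the interface after each round to $V(x)=v(xL)/L^2$, with linear interpolation. Call the set of these functions, including the initial one, the {\em history}. Histories are closed subsets of the compact space of $4$-Lipschitz functions vanishing at $0$, and such subsets form a compact space in the Hausdorff distance.

Pass to a subsequence along which $L^{-3}\ln\pi_L(\mathbf z)$ tends to its upper limit, and the law of the history conditioned on the final state $\mathbf z$ converges. Fix $\mathcal F$ in the support of the limit. Every neighborhood $\mathcal N$ of $\mathcal F$ then has conditional probability bounded below, so for large $L$ in the subsequence,
\begin{equation}
\pi_L(\mathbf z)\le C_{\mathcal N}\Pr(\text{the history lies in }\mathcal N).
\label{local}
\end{equation}

As a limit of histories, $\mathcal F$ is totally ordered, and the graphs of its members fill $\Omega=\{(x,y):U_2(x)\le y\le U(x)\}$. By (C) and the bound on the slopes, each member has a Lipschitz derivative, with $1\le V''\le4$ and $V'(1)=0$. We add the upward translates of $U$ and the downward translates of $U_2$, and call all these curves {\em leaves}.

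Two leaves that meet in the strip $0<x<1$ are tangent there, because they are ordered. Hence $s(x,V(x))=V'(x)$ defines a function on the strip, with $|s|\le4(1-x)$. It is continuous, since $\mathcal F$ is compact in $C^1$.

{\bf Lemma 4.} {\em The distribution $\gamma=\partial_xs+\partial_y(s^2/2)$ is a function with $1\le\gamma\le4$, and $\iint_\Omega\phi(\gamma)\,dx\,dy\ge I(f)$.}

{\em Proof.} Let $\chi\ge0$ be a test function in the strip. Choose a finite increasing sequence of closely spaced leaves, running from below its support to above it. Interpolate linearly between them to get a family $V(x,\tau)$. Integrating by parts in $x$ and then in $\tau$ gives
\[
\iint V_{xx}\,\chi\,V_\tau\,dx\,d\tau=-\iint\big(V_x\chi_x+\tfrac12V_x^2\chi_y\big)V_\tau\,dx\,d\tau ,
\]
where $\chi$ and its derivatives are evaluated at $(x,V)$. Since $V_\tau d\tau=dy$, the left side lies between $\iint\chi\,dx\,dy$ and $4\iint\chi\,dx\,dy$. As the spacing shrinks, the right side tends to $-\iint(s\chi_x+\frac12s^2\chi_y)\,dx\,dy$, by continuity of $s$. This proves the first claim.

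Let $V$ be a leaf and $P$ a parabola with $P''=r$. The divergence theorem applies to the continuous field $(s,s^2/2)$ by mollification, and gives
\begin{equation}
\int_{x_1}^{x_2}\!\!\int_{P}^{V}(r-\gamma)\,dy\,dx
=\frac12\int_{x_1}^{x_2}\!\big[(V'-P')^2+(s(x,P)-P')^2\big]dx-\Big[\int_P^V(s-P')\,dy\Big]_{x_1}^{x_2}.
\label{flux}
\end{equation}
Identities of this type were used by Dafermos for continuous solutions of balance laws \cite{Dafermos}.

Take $V=U$ and $P=U_r$ on a component of $\{U_r<U\}$. The last term vanishes, since at each end either $U=U_r$, or $x=1$ and $s-P'\to0$. Summing over the components and using Lemma 3, we get
\[
\iint_\Omega(r-\gamma)_+\,dx\,dy\ge D_r(f).
\]
Integrating against $\phi''(dr)$ and using Eq.~(\ref{mix}) finishes the proof. $\Box$

It remains to show that the avalanche pays $\phi(\gamma)$ per toppling. Around a point $(x_0,y_0)$, define the parallelograms
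\[
B_\delta=\{|x-x_0|\le\delta,\ |y-y_0-s(x_0,y_0)(x-x_0)|\le\delta^2\},
\]
which have area $4\delta^3$. The gap $g\ge0$ between two leaves has $|g''|\le3$. By Taylor's formula,
\begin{equation}
|g'(x)|\le g(x)/\delta+3\delta/2\qquad(\delta\le x\le1-\delta).
\label{gap}
\end{equation}
Work in a compact part of the strip, with $\delta$ small. If two parallelograms of size $\delta$ meet, the leaves through their centers come within $O(\delta^2)$ of each other. By Eq.~(\ref{gap}), their derivatives there differ by $O(\delta)$. So each parallelogram lies in the $B_{C\delta}$ of the other, for an absolute constant $C$. This engulfing property and the doubling of areas imply the Vitali covering and Lebesgue differentiation theorems for the sets $B_\delta$ \cite{Stein}. In particular, almost every point is a Lebesgue point, meaning that $\iint_{B_\delta}|\gamma-\gamma_0|=o(\delta^3)$ with $\gamma_0=\gamma(x_0,y_0)$.

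The next lemma is a form of the differentiability theorem for intrinsic Lipschitz graphs in the Heisenberg group, whose link with balance laws is known \cite{Heisenberg}. We include a proof.

{\bf Lemma 5.} {\em Let $P$ be the parabola through a Lebesgue point $(x_0,y_0)$ with $P'(x_0)=s(x_0,y_0)$ and $P''=\gamma_0$. Fix $\theta>0$. On $|x-x_0|\le\delta$, any leaves through $(x_0,y_0)$ and $(x_0,y_0+\theta\delta^2)$ are within $o(\delta^2)$ of $P$ and $P+\theta\delta^2$, respectively.}

{\em Proof.} Fix $R\ge1$ and let $V$ be either leaf. Let $\tilde P$ be the parabola with $\tilde P''=\gamma_0$ that meets $V$ at $x_0\pm R\delta$. By Eq.~(\ref{gap}), the region between them lies in a parallelogram $B_{O(\delta)}$. Equation (\ref{flux}) with $r=\gamma_0$ gives $\int(V'-\tilde P')^2=o(\delta^3)$. By the Cauchy--Schwarz inequality, $V-\tilde P=o(\delta^2)$ on this interval.

Now subtract the tangent line at $(x_0,y_0)$, and measure $x-x_0$ in units of $\delta$ and heights in units of $\delta^2$. The rescaled leaves are locally precompact in $C^1$. Since $R$ was arbitrary, their limits are parabolas on the whole line with second derivative $\gamma_0$. The first has value and derivative zero at the origin. The second has value $\theta$ there and never crosses the first, so it is the first plus $\theta$. $\Box$

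Fix a small $\epsilon>0$. Choose finitely many patterns, with common period $m$, such that every $\gamma_0\in[1,2)$ has one with $\bar\zeta\ge\gamma_0$ and $\phi(\bar\zeta)\ge\phi(\gamma_0)-\epsilon$. Then choose $0<\theta\le1$ with $C_m\sqrt\theta\le\epsilon$. At Lebesgue points with $\gamma_0<2$, consider the boxes
\[
Q=\{|x-x_0|\le\delta,\ 0\le y-P(x)\le\theta\delta^2\}.
\]
Each fills a fixed fraction of $B_{2\delta}$. By the covering theorem, we can find finitely many disjoint boxes in $\Omega$ such that
\begin{equation}
\sum_Q\phi(\gamma_0)|Q|\ge\iint_\Omega\phi(\gamma)\,dx\,dy-\epsilon ,
\label{cover}
\end{equation}
and such that the two leaves of Lemma 5 are within $\epsilon\theta\delta^2$ of the bottom and top of each box.

We transfer one box to the lattice. Let $J$ be an interval of $\ell=2\delta L+O(1)$ sites, with $\ell$ a multiple of $m$, that lies together with its two neighbors in $|i/L-x_0|\le\delta$. Place the pattern $\zeta$ belonging to $\gamma_0$ on $J$. Changing an evenly spread fraction of its $2$'s into $1$'s gives an integer function $b$ with $1\le\Delta b\le\zeta$, and with $b(i)=L^2P(i/L)+o(L^2)$ on $J$ and its neighbors. Put
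\[
H_0=\lfloor\theta\delta^2L^2\rfloor,\quad H_1=\lceil2\epsilon H_0\rceil,\quad H=H_0+2H_1,\quad c=b+H_0+H_1 .
\]
Consider the slab between $c-H1_J$ and $c$. Let $E_Q$ be the event that a legal sequence crosses this slab after the critical slopes in its lowest $2H_1$ and highest $2H_1$ levels have been reset to $1$. This event depends only on the other levels, which lie inside the rescaled box. Hence the events $E_Q$ are independent.

If $\mathcal N$ is small enough and $L$ is large, a history in $\mathcal N$ implies every $E_Q$. Indeed, it contains interfaces $v\le v'$ that are within $H_1$ of $b$ and $b+H_0$, respectively, on $J$ and its neighbors. To cross the slab, first force the sites of $J$ up to $b+H_1\ge v$. Then repeat those topplings between $v$ and $v'$ that occur in $J$ from this level upwards. They are legal as in (P1), because the neighbors of $J$ are held at $c\ge v'$. This reaches the highest $2H_1$ levels, and forcing completes the crossing.

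The reset critical slopes all equal $1$ with probability $p^{4H_1\ell}$, independently of $E_Q$. Therefore $p^{4H_1\ell}\Pr(E_Q)\le e^{-G(\Delta b,H,J)}\le e^{-G(\zeta,H,J)}$. By Eqs.~(\ref{phi}) and (\ref{finite}), for large $L$,
\[
-\ln\Pr(E_Q)\ge\ell H\phi(\bar\zeta)-C_mH^{3/2}-4\beta H_1\ell\ge[\phi(\gamma_0)-C\epsilon]\,|Q|L^3,
\]
where $C$ depends only on $p$. Combine this with Eqs.~(\ref{local}) and (\ref{cover}) and Lemma 4, and let $\epsilon\to0$. We obtain $\limsup L^{-3}\ln\pi_L(\mathbf z)\le-I(f)$. Together with Eq.~(\ref{lower}), this proves Theorem 1.

The convergence is uniform over the attractor. Replacing each word $01\cdots12$ by $1$'s changes every height by at most one, so each recurrent state is within $O(1/L)$ of a profile $f_{\mathbf z}$. By compactness and the continuity of $I$,
\begin{equation}
\max_{\mathbf z}\big|L^{-3}\ln\pi_L(\mathbf z)+I(f_{\mathbf z})\big|\to0 .
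\label{uniform}
\end{equation}

\medskip
{\em The height of the pile.} There are at most $3^L$ states, and every profile $f$ is realized by the recurrent states $h_i=\lfloor Lf((i-1)/L)\rfloor$. So Eq.~(\ref{uniform}) gives the limit formula in Theorem 2. Since $r_c$ lies in the support of $\phi''$ and $D_r$ is continuous in $r$,
\begin{equation}
I(f)=0\ \Longrightarrow\ f\in K_{r_c}\ \Longrightarrow\ f(x)\ge r_c(1-x).
\label{zero}
\end{equation}
Thus the minimum is positive for $\rho<r_c$. We still have to show that the pile is not typically steeper than $r_c$.

Let $X_\ell$ be the largest value of $b(\ell)$ among integer functions with $b(-1)=b(0)=0$ that are stable at $0,\ldots,\ell-1$. Then $X_\ell\le\ell(\ell+1)$ and $X_{\ell-1}\ge X_\ell-2\ell$. Replacing $b(i)$ by $b(i)-(i-j)_+$ makes site $j$ stable whatever its critical slopes are. The later sites remain stable after a shift of their columns, which preserves their law. So, when the columns are revealed from left to right, each changes the conditional mean of $X_\ell$ by at most $\ell$. Azuma's inequality gives
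\begin{equation}
\Pr\big(|X_\ell-\langle X_\ell\rangle|\ge\epsilon\ell^2\big)\le2e^{-\epsilon^2\ell/2}.
\label{azuma}
\end{equation}

{\bf Lemma 6.} {\em The number $r_*=\limsup2\langle X_\ell\rangle/\ell^2$ is at most $r_c$.}

{\em Proof.} We use a block argument; see Ref.~\cite{BT} for related finite-size criteria. Let $1<r<\mu/\nu<r_*$, with positive integers $\mu$ and $\nu$. We must show that $r<r_c$. Take $L=n\ell$, and suppose that the avalanche ends in the state $h_i=\lfloor r(L+1-i)\rfloor$. We let $n\to\infty$ at a fixed large $\ell$. The constants below do not depend on $\ell$ or $n$.

Perform each round one toppling at a time, so that all slopes stay in $[0,6]$. Put $M=\ell^2/\nu$ and $y_k=\lfloor v(k\ell)/M\rfloor$ for $0\le k\le n$. Then $-1\le\Delta y_k\le6\nu+1$ for $0<k<n$. A {\em step} at $k$ is an increase of $y_k$ by one. There are at most $C_1n^2$ steps at each $k$. Call a step {\em shallow} if $2\le k\le n-2$ and $\Delta y_k\le\mu$ just before it.

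First we show that many steps are shallow. Define
\[
\xi_k=\Big(y_k+\mu\sum_{j=1}^k(n-j)\Big)_+,\qquad\mathcal E=\frac12\sum_{k=1}^n(\xi_k-\xi_{k-1})^2 .
\]
Initially $\mathcal E=0$, because $\mu<2\nu$. At the end $\xi_n\sim(\mu-r\nu)n^2/2$ and $\mathcal E\ge\xi_n^2/(2n)$. A step that raises $\xi_k$, with $k<n$, changes $\mathcal E$ by
\[
1-\Delta\xi_k\le1+\mu-\Delta y_k .
\]
This is at most $\mu+2$, and it is not positive if $\Delta y_k>\mu$. A step at $n$ raises $\mathcal E$ by at most $1/2$. There are only $O(n^2)$ steps at $1$, $n-1$ and $n$. Hence at least $c_1n^3$ steps are shallow, with $c_1>0$.

Next we show that each shallow step is unlikely. Let $y$ be the values just before it. The step is a toppling of site $k\ell$ from the level $\lceil M(y_k+1)\rceil-1$. Let $a$ be the affine function with this value at $k\ell$ and increment $\lfloor M(y_{k+1}-y_{k-1})/(2\ell)\rfloor$. Up to the time of the step, $v\le a+\Lambda$ at the sites $(k\pm1)\ell$, where $\Lambda=\mu M/2+\ell+1$.

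Call an integer function $b$ on $[(k-1)\ell,(k+1)\ell]$ a {\em barrier} if it is stable at the interior sites, equals $a$ at $k\ell-1$ and $k\ell$, and is at least $a+\Lambda$ at both ends. A barrier lies above $u^0$, since $b-u^0$ is concave and non-negative at the ends. The first toppling that took $v$ above $b$ at an interior site would be illegal. So the step implies that there is no barrier.

A barrier exists unless a copy of $X_\ell$ or of $X_{\ell-1}$ is smaller than $\Lambda$. Since $\mu/\nu<r_*$, Eq.~(\ref{azuma}) shows that a suitable choice of $\ell$ makes the probability $\eta$ of this as small as we wish. Also, $\Delta b\le2$ keeps every barrier within $2\ell^2$ of $a$. Its existence therefore depends only on the critical slopes in a parallelogram.

Finally we select disjoint parallelograms. Steps whose values of $k$ differ by at least $2$ use different columns. For two steps at the same $k$, with values $y\le y'$, the difference $g=y'-y\ge0$ has $\Delta g\le6\nu+2$. This gives $g_{k\pm1}\ge(g_k-6\nu-2)/2$. At the two ends, $a$ is within $O(M)$ of $My_{k\pm1}$, and likewise for the later step. So the two parallelograms are disjoint once $g_k$ is at least some integer constant $C_2$. Fixing the parity of $k$ and the residue of $y_k$ modulo $C_2$ suitably, we retain $c_2n^3$ shallow steps with disjoint parallelograms, where $c_2=c_1/(2C_2)$.

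All these parallelograms are determined by the order in which the steps at $k$ and $k+1$ are interleaved, for each $k$. There are at most $4^{C_1n^3}$ choices for these orders. The final state thus has probability at most $4^{C_1n^3}\eta^{c_2n^3}$, which is below $e^{-n^3}$ for a suitable $\ell$. By Theorem 1, $\int_r^2\phi>0$, and so $r<r_c$. $\Box$

The number of grains in the final state $u$ is $u(0)-u(L)$. For each of the $O(L^2)$ possible values of $u(L)$, reading $u$ from right to left bounds this number by a copy of $X_L$. By Eq.~(\ref{azuma}), a union bound and Lemma 6, $\int f_{\mathbf z}\le r_c/2+\epsilon$ with probability tending to one, for every $\epsilon>0$. By Eq.~(\ref{uniform}), $I(f_{\mathbf z})\to0$ in probability. Compactness and Eq.~(\ref{zero}) now give $f_{\mathbf z}\to r_c(1-x)$ uniformly, in probability. This completes the proof of Theorem 2.

\medskip
{\em Enumeration by weight.} The recurrent states are the concatenations of the words $1$, $2$ and $01\cdots12$. If $x$ marks $L$ and $y$ marks $h_1-L$, their generating function is
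\[
\Big(1-x-xy-\frac{x^2}{1-x}\Big)^{-1}=\frac{1-x}{1-(2+y)x+yx^2},
\]
in agreement with the recursion of Ref.~\cite{CC}. The coefficient of $x^\ell$ grows as $\lambda(y)^\ell$. By the G\"artner--Ellis theorem \cite{DZ}, recurrent words with mean slope close to $\rho$ have entropy $\sigma(\rho)$ per site. The function $\sigma$ is continuous, non-negative and strictly concave on $[1,2]$.

Cut the pile into a fixed number of equal blocks. A concatenation of recurrent words is recurrent, and any block of a recurrent state becomes recurrent when a $2$ is appended. So the entropies of the blocks add. Refining the blocks shows that the states in a shrinking neighborhood of a profile $f$ have entropy $S(f)=\int_0^1\sigma(-f')dx$ per site. The functional $S$ is concave and upper semicontinuous.

By compactness and Eq.~(\ref{uniform}), the limit points of $L^{-1}\ln N(L,w)$ lie between $\sup_{I<w}S$ and $\max_{I\le w}S$. These two numbers agree. Indeed, if $I(f)\le w$, the profile $(1-\epsilon)f+2\epsilon(1-x)$ has $I\le(1-\epsilon)w$ and $S\ge(1-\epsilon)S(f)$. This proves Theorem 3.

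\medskip
These results contrast with the deterministic Abelian sandpile, whose recurrent states are equally likely \cite{Dhar90}. The entropy $\sigma$ takes its maximum $\ln\lambda_+$ at $\rho_0=1+\lambda'(1)/\lambda(1)=(15-\sqrt5)/10\approx1.276$. So all but a vanishing fraction of the states counted in Ref.~\cite{CC} have probability $e^{-w_0L^3+o(L^3)}$, where $w_0=\frac13\int_{\rho_0}^2\phi$. For the usual choice $p=1/2$, Lemma 2 gives $r_c\ge3/2$, and hence $w_0>0$.

We can also compare Eq.~(\ref{kappa}) with the calculations of Pradhan and Dhar \cite{PD2}. As $p\to0$ it gives $\kappa\sim\frac16\ln(1/p)$, which matches the order $p^{L(L+1)(L+2)/6}$ that they proposed for the flattest state. For $p=1/2$ it gives $0.032\le\kappa\le0.116$. Their value $\pi_L=1.23\times10^{-55}$ at $L=12$ corresponds to $-\ln\pi_L/[L(L+1)(L+2)]\approx0.058$.

\medskip
{\em Possible extensions.} All weights on the scale $L^3$ are fixed by $\phi$, so the main remaining question is how $\phi$ vanishes at $r_c$. For piles of uniform slope $r_c-\alpha$, a cost proportional to $\alpha^4$ would correspond to $\phi(r)\propto(r_c-r)^3$. For profiles in $K_{r_c}$, Theorem 1 says only that the weight is $e^{-o(L^3)}$, and finer methods are needed to distinguish these states. It would also be interesting to know whether Eq.~(\ref{main}) has a counterpart in higher dimensions, with an obstacle problem in place of the convex envelope.

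\end{document}
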